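\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\C}{\mathbb C}
\newcommand{\ml}{\mathcal L}
\newcommand{\mh}{\mathcal H}
\newcommand{\mo}{\mathcal O}
\newcommand{\mpp}{\mathcal P}
\newcommand{\mf}{\mathcal F}
\newcommand{\mr}{\mathcal R}
\newcommand{\mb}{\mathcal B}
\newcommand{\ot}{\otimes}
\newcommand{\cl}{\mathfrak n}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Bell}{Bell}

\begin{document}
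\title{The largest finite lattices of intermediate subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every sufficiently large real number $n$, we determine the exact maximum of the cardinality of a finite lattice of intermediate $C^*$-subalgebras, over all inclusions of simple unital $C^*$-algebras with Watatani index at most $n$. Irreducibility is not assumed. For $n=k^2$, the maximum is the coefficient of $x^k/k!$ in $\exp(2e^x-2-x)$. It grows like $n^{(1/2+o(1))\sqrt n}$, whereas the earlier bounds are at least exponential in $n$, even for irreducible inclusions. We also characterize the inclusions with finite lattice and, with no finiteness assumption, determine the maximal number of unitary conjugacy classes of intermediate subalgebras up to a factor $1+o(1)$. The results extend to finite direct sums of simple $C^*$-algebras, and hence to finite von Neumann algebras with finite dimensional centers.
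\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The lattice $\ml(B,A)$ of intermediate subalgebras of a finite index inclusion $B\subset A$ generalizes the subgroup lattice of a finite group, and a basic problem is to decide how large it can be in terms of the index $n$. For irreducible inclusions, that is, when $B'\cap A=\C$, its finiteness is due to Watatani \cite{Wa2} and Teruya--Watatani \cite{TW} for factors, and to Ino--Watatani \cite{IW} for simple unital $C^*$-algebras. Longo \cite{Lon} gave the bound $(n^2)^{n^2}$ for factors, which Bakshi, Das, Liu and Ren \cite{BDLR} lowered to $\min\{9^n,n^n\}$ in type $II_1$. Bakshi and Gupta \cite{BG} extended this to type $III$ and proved the bound $\min\{9^{n^2},(n^2)^{n^2}\}$ for simple unital $C^*$-algebras. They also proved finiteness for inclusions of finite von Neumann algebras with finite dimensional centers whose relative commutant is one of the two centers.

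The $C^*$-algebraic bound was improved to $9^n$ by Bakshi, Guin and Jana \cite{BGJ}. Let $A_1$ be the basic construction and $D=\dim(B'\cap A_1)$. Azzouz, M.~Ghosh and Palcoux \cite{AGP} obtained the bound $2^{D-1}\le 2^{n-1}$, and I.~Ghosh and Kumar \cite{GK} improved it, for $D\geq 8$, to about $3/2$ times the kissing number in dimension $D-2$. For intervals in subgroup lattices, a sharp bound is due to Palcoux and Spiga \cite{PS}. The work closest to ours is \cite{AGP}, which also treats reducible inclusions. There the lattice may be infinite, and $2^{D-1}$ bounds the number of compatible intermediate subalgebras up to conjugation by unitaries of $B'\cap A$; however, $D$ can then be as large as $n^2$.

In this paper we drop irreducibility and solve the extremal problem exactly for large index. Define integers $b_k$ and $a_k$ by
\begin{equation}\label{egf}
\sum_{k\ge0}b_k\frac{x^k}{k!}=\exp(2e^x-2-x),\qquad
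\sum_{k\ge0}a_k\frac{x^k}{k!}=\exp\Big(2e^x-2-x+\frac{x^2}2\Big).
\end{equation}
Thus $(b_k)=(1,1,3,9,35,153,\dots)$. For real $d\ge2$, put $k=\lfloor d\rfloor$ and
\begin{equation}\label{M}
M(d)=\begin{cases}
b_k,& 0\le d-k<\sqrt2-1,\\
b_k+b_{k-1},&\sqrt2-1\le d-k<2\sqrt2-2,\\
b_k+2b_{k-1}+5b_{k-2},&2\sqrt2-2\le d-k<1.
\end{cases}
\end{equation}
Our main result (Theorem \ref{main}) says that, \emph{for all sufficiently large $n$, every inclusion of simple unital $C^*$-algebras with $[A:B]_0\le n$ and finite lattice satisfies
\[
|\ml(B,A)|\le M(\sqrt n),
\]
and equality is attained by a subfactor of the hyperfinite $II_1$ factor.} Note that $M(\sqrt n)=n^{(1/2+o(1))\sqrt n}$. Some restriction on $n$ is necessary (Remark \ref{small}); we do not compute the threshold. We also show (Theorem \ref{finite}) that the lattice is finite if and only if $B'\cap A=(B'\cap C)+(C'\cap A)$ for every intermediate $C$.

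Without assuming finiteness, we prove (Theorem \ref{classes}) that the maximal number of conjugacy classes of intermediate subalgebras is
\[
(1+o(1))\,a_{\lfloor\sqrt n\rfloor}.
\]
These three theorems hold for finite direct sums of simple algebras, with $\sqrt{[A:B]_0}$ replaced by the sum of the square roots of the local indices. They therefore also contain the finiteness theorem of \cite[\S6]{BG} and make it quantitative. Finally, if only $B$ is simple and the index is at most $n$, the exact maximum for large $n$ is the Bell number $\Bell(\lfloor n\rfloor)$ (Theorem \ref{bell}).

In Section 2, we identify conjugacy classes with the ways of writing ${}_BA_A$ as a direct sum of tensor products of bimodules. Section 3 contains the analytic input: a bimodule of dimension $y$ has at most $K^y$ factorizations. Its proof uses the regular half-braiding of Neshveyev and Yamashita \cite{NY}, a second moment argument modelled on the random subproducts of Erd\H os and R\'enyi \cite{ER}, and the evaluation of a handle in a two dimensional state sum, as in \cite{FHK}. Sections 4 and 5 contain the extremal arguments and the examples.

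\section{Inclusions of semisimple unital $C^*$-algebras}

We call a unital $C^*$-algebra \emph{semisimple} if it is a finite direct sum of simple ones. Finite von Neumann algebras with finite dimensional center and $\sigma$-finite factors of type $III$ are examples.

\subsection{Bimodules and dimension}

Let $B$ and $A$ be semisimple. By a $B$-$A$ \emph{bimodule} we mean a finitely generated right Hilbert $A$-module, with a unital left action of $B$ by adjointable operators, which has a conjugate. We write $UV$ for the relative tensor product, $\bar U$ for the conjugate, and $U\prec V$ if $U$ is isomorphic to a direct summand of $V$. We use the following standard facts from \cite{LR,KW,KPW}.

A bimodule $U$ between simple algebras is a direct sum of a finite number $\ell(U)$ of irreducible ones, and Frobenius reciprocity holds. Standard solutions $r_U:1\to\bar UU$ and $\bar r_U:1\to U\bar U$ of the conjugate equations define a spherical trace $\Tr$ and an antilinear conjugation $\Hom(U,V)\ni f\mapsto\bar f\in\Hom(\bar U,\bar V)$. The dimension $d(U)=\Tr(1_U)$ is additive and multiplicative. A nonzero $U$ either has dimension $1$, in which case it is an imprimitivity bimodule and is called \emph{invertible}, or has dimension at least $\sqrt2$. For a finite index inclusion of simple algebras, ${}_BA_A$ is a bimodule of dimension $[A:B]_0^{1/2}$, where $[A:B]_0$ is the minimal index of \cite{Wa}.

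Between semisimple algebras, an irreducible bimodule is supported by one simple summand on each side, and we regard it as a bimodule over these summands. We extend $d$ and $\ell$ additively. Then $\ell(U)\le d(U)$, and $d(UV)\le d(U)d(V)$ with equality if the middle algebra is simple.

\begin{notation}\label{setting}
An \emph{inclusion} is a unital inclusion $B\subset A$ of $C^*$-algebras, with $B$ semisimple, which admits a conditional expectation $E:A\to B$ of finite Watatani index. We denote by $\ml(B,A)$ the lattice of all intermediate $C^*$-subalgebras, and by $\cl(B,A)$ the number of its orbits under conjugation by the unitary group of $B'\cap A$.
\end{notation}

Such an $E$ satisfies the Pimsner--Popa inequality: there is $c>0$ with $E(x)\ge cx$ for all $x\ge0$ \cite{Wa}. We recall two results of Izumi.

\begin{theorem}[{\cite[Theorems 3.2, 3.3, Corollary 3.4, Proposition 6.1]{I}}]\label{izumi}
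Suppose that a conditional expectation from a unital $C^*$-algebra $A$ onto a simple unital subalgebra $B$ satisfies the Pimsner--Popa inequality. Then it has finite Watatani index and $A$ is semisimple. If $A$ is simple too, there is a finite index conditional expectation from $A$ onto every intermediate $C^*$-subalgebra.
\end{theorem}

\begin{lemma}
For any inclusion $B\subset A$, every $C\in\ml(B,A)$ is semisimple, and ${}_BC_C$ and ${}_CA_A$ have conjugates.
\end{lemma}

\begin{proof}
For a minimal central projection $q$ of $B$, Theorem \ref{izumi} applies to $Bq\subset qCq$. Hence $1$ is a finite sum of projections of $C$ with simple corners. Each of them generates a simple ideal, so $C$ is semisimple. In particular, so is $A$.

Let $q,z,y$ be minimal central projections of $B,C,A$, respectively, with $p=qzy\ne0$. The algebras $Bp\subset pCp\subset pAp$ are simple. A multiple of $x\mapsto E(x)p$ is a conditional expectation $pAp\to Bp$ satisfying the Pimsner--Popa inequality. By Theorem \ref{izumi}, both $Bp\subset pCp$ and $pCp\subset pAp$ have finite index. The component $qCz$ of ${}_BC_C$ and the component $zAy$ of ${}_CA_A$ are obtained from the bimodules of these two inclusions by tensoring with imprimitivity bimodules. All nonzero components arise in this way.
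\end{proof}

We put $X={}_BA_A$ and $d(B,A)=d(X)$. Then $\End(X)=B'\cap A$, and
\[
d(B,A)=\sum_i[p_iAp_i:Bp_i]_0^{1/2}
\]
for any partition of unity $\{p_i\}$ into minimal projections of $B'\cap A$. If $A$ and $B$ are simple, then $d(B,A)=[A:B]_0^{1/2}$.

\subsection{Intermediate subalgebras and factorizations}

\begin{definition}
A \emph{factorization} of a nonzero $B$-$A$ bimodule $Y$ consists of a simple unital $C^*$-algebra $D$, a $B$-$D$ bimodule $\alpha$ and a $D$-$A$ bimodule $\beta$ with $\alpha\beta\cong Y$. We identify $(\alpha,\beta)$ and $(\alpha',\beta')$ if $\alpha'\cong\alpha u$ and $\beta'\cong\bar u\beta$ for an invertible $u$, and we write $f(Y)$ for the number of factorizations. A \emph{decomposition} of $Y$ is a multiset of factorizations $(\alpha_l,\beta_l)$ with $\bigoplus_l\alpha_l\beta_l\cong Y$.
\end{definition}

There is at most one factorization of $Y$ with $d(\alpha)=1$ and at most one with $d(\beta)=1$. We call these \emph{trivial}. Both exist if $A$ and $B$ are simple, and they coincide exactly when $Y$ is invertible.

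\begin{proposition}\label{dictionary}
The conjugacy classes in $\ml(B,A)$ are in bijection with the decompositions of $X$.
\end{proposition}

\begin{proof}
If $z_l$ are the minimal central projections of $C$, put $\alpha_l={}_B(Cz_l)_{Cz_l}$ and $\beta_l={}_{Cz_l}(z_lA)_A$. This is a decomposition of $X$ which depends only on the class of $C$.

Conversely, write $\mathbb B(U)$ for the algebra of adjointable right module maps on $U$. Given a decomposition, choose a unitary $X\cong\bigoplus_l\alpha_l\beta_l$ and put
\[
C=\bigoplus_l\mathbb B(\alpha_l)\ot1_{\beta_l}\subset\mathbb B(X)=A.
\]
This algebra contains $B$. It is unchanged when $(\alpha_l,\beta_l)$ is replaced by $(\alpha_lu,\bar u\beta_l)$, and another choice of the unitary conjugates it by a unitary of $B'\cap A$. Since $\alpha_l$ is an imprimitivity bimodule between $\mathbb B(\alpha_l)$ and the middle algebra, the two constructions are mutually inverse.
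\end{proof}

Write $X=X_1\oplus\dots\oplus X_\ell$ with $X_i$ irreducible, and $X_J=\bigoplus_{i\in J}X_i$. Every decomposition is obtained by choosing a partition $\pi$ of $\{1,\dots,\ell\}$ and a factorization of each $X_J$, $J\in\pi$. Thus
\begin{equation}\label{partitions}
\cl(B,A)\le\sum_\pi\prod_{J\in\pi}f(X_J),
\end{equation}
with equality if the $X_i$ are pairwise non-isomorphic.

\begin{remark}\label{realize}
Let $\mr$ be the hyperfinite $II_1$ factor. A nonzero $\mr$-$\mr$ bimodule $U$ gives a hyperfinite subfactor $B=\mr\subset A=\mathbb B(U)$. Its bimodule $X$ agrees with $U$ up to an invertible factor on the right, so $d(B,A)=d(U)$ and the decompositions of $X$ and $U$ correspond. Moreover, ${}_BA_B\cong U\bar U$.
\end{remark}

\section{A bound for the number of factorizations}

The aim of this section is the following estimate, which is all that the later sections use.

\begin{proposition}\label{exp}
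There is an absolute constant $K\geq1$ such that $f(Y)\le K^{d(Y)}$ for every $Y$.
\end{proposition}

The main task is to count the possible irreducible left factors. Until \S\ref{end3}, we fix a simple unital $C^*$-algebra $B$, a $B$-$B$ bimodule $Z$ and a number $z\ge\max\{2,d(Z)\}$. An irreducible $B$-$D$ bimodule $\alpha$, with $D$ simple, is \emph{admissible} if $\alpha\bar\alpha\prec Z$. Two admissible bimodules are \emph{equivalent} if $\alpha\cong\alpha'u$ for an invertible $u$, that is, if $\bar\alpha'\alpha$ has an invertible summand.

\begin{lemma}\label{count}
The number of equivalence classes of admissible bimodules is at most $\exp(K_0\log^2z)$, where $K_0$ is an absolute constant.
\end{lemma}

We shall attach to each $\alpha$ a unit vector in a space of small dimension. We then construct one contraction, independent of $\alpha$, which takes these vectors close to an almost orthonormal family.

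We work in the rigid $C^*$-tensor category generated by $Z$, assumed strict, and in its completion under Hilbert direct sums, the ind-category of \cite{NY}. A morphism of the latter is a bounded family of operators between multiplicity spaces, so it has a polar decomposition. If $U$ is a bimodule and $\mpp$ an ind-object, then $\Hom(\mpp,U)$ is a Hilbert space with $\|f\|_2^2=\Tr(ff^*)$. The letters $x,y$ run over representatives of the irreducible objects, and $\mb(x,U)$ denotes a basis of $\Hom(x,U)$ consisting of isometries with orthogonal ranges.

\subsection{Convolution and Fourier transform}

For an admissible $\alpha$, put
\[
\theta=\alpha\bar\alpha,\qquad m=d(\theta)\le z,\qquad
\mu=d(\alpha)^{1/2}(1\ot r_\alpha^*\ot1),\qquad \eta=d(\alpha)^{-1/2}\bar r_\alpha .
\]
Then $\mu:\theta\theta\to\theta$ is an associative product with unit $\eta$; this is the usual Q-system of $\alpha$ \cite{LR}. We have $\Hom(1,\theta)=\C\eta$ and
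\begin{equation}\label{frob}
\mu\mu^*=m1_\theta,\qquad \mu^*\mu=(\mu\ot1)(1\ot\mu^*)=(1\ot\mu)(\mu^*\ot1).
\end{equation}
We take $\bar\theta=\theta$ and $r_\theta=\bar r_\theta=\mu^*\eta$. Then $\bar\mu=\mu$ and $(1\ot r_\theta^*)(\mu^*\ot1)=\mu$. We write $\mu_3=\mu(\mu\ot1)$, and $f\cdot g=\mu(f\ot g)$ for morphisms $f,g$ with target $\theta$.

Primes will refer to a second admissible bimodule $\alpha'$. For $s,t\in\Hom(\theta,\theta')$, let $s*t=\mu'(s\ot t)\mu^*$. Then
\begin{equation}\label{conv}
(f'\cdot g')(f\cdot g)^*=(f'f^*)*(g'g^*).
\end{equation}
As $\alpha$ is irreducible, both partial traces of $s\in\End(\alpha\bar\alpha)$ equal the scalar $\Tr(s)/d(\alpha)$. Hence, for $s,t\in\End(\theta)$,
\begin{equation}\label{mult}
s*1=1*s=\Tr(s)1,\qquad\Tr(s*t)=\Tr(s)\Tr(t),\qquad\text{and so}\quad\|f\cdot g\|_2=\|f\|_2\|g\|_2.
\end{equation}

The Fourier transform $\mf:\Hom(\theta,\theta')\to\End(\bar\alpha'\alpha)$ is the rotation
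\[
\mf(s)=(mm')^{1/4}(r_{\alpha'}^*\ot1_{\bar\alpha'\alpha})(1_{\bar\alpha'}\ot s\ot1_\alpha)(1_{\bar\alpha'\alpha}\ot r_\alpha).
\]
By the conjugate equations, $\mf(s*t)=\mf(t)\mf(s)$ and $\mf(\bar s)=\mf(s)^*$. By sphericality, $\mf$ is unitary when $\End(\bar\alpha'\alpha)$ carries the normalized trace $(mm')^{-1/2}\Tr$.

\subsection{Two auxiliary objects}

Put
\[
\mo=\bigoplus_{x,y}\bar x\bar yxy,\qquad\mh=\bigoplus_xxZ\bar x.
\]
These do not depend on $\alpha$. Topologically, they represent a handle and a hole in a surface. We begin with $\mo$, and define
\[
\omega=\frac1m\sum_{x,y}\ \sum_{u\in\mb(x,\theta),\,v\in\mb(y,\theta)}\big(d(x)d(y)\big)^{-1/2}\,\bar u\cdot\bar v\cdot u\cdot v\ :\ \mo\to\theta .
\]

\begin{lemma}\label{gap}
We have $\|\omega\|_2=1$. If $\alpha$ and $\alpha'$ are inequivalent, then $\|s*(\omega'\omega^*)\|_2\le\frac12\|s\|_2$ for all $s\in\Hom(\theta,\theta')$.
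\end{lemma}

\begin{proof}
The morphisms $d(x)^{-1/2}u'u^*$, with $u\in\mb(x,\theta)$ and $u'\in\mb(x,\theta')$, form an orthonormal basis of $\Hom(\theta,\theta')$. By \eqref{conv},
\[
mm'\,\omega'\omega^*=\sum_{s,t}\bar s*\bar t*s*t,
\]
where $s,t$ run over this, and hence over any, orthonormal basis. For $\alpha=\alpha'$, \eqref{mult} shows that the trace of this sum is $(\sum_s|\Tr s|^2)^2=m^2$. This proves the first assertion.

The matrix blocks of $\End(\bar\alpha'\alpha)$ are indexed by the irreducible $\sigma\prec\bar\alpha'\alpha$. A minimal projection of the block $\sigma$ has normalized trace $\tau_\sigma=d(\sigma)/\sqrt{mm'}$, so the scaled matrix units $\tau_\sigma^{-1/2}e^\sigma_{ij}$ form an orthonormal basis. Since $\sum_{i,j,k,l}e_{kl}e_{ij}e_{lk}e_{ji}=1$ in a matrix algebra, $\mf(\omega'\omega^*)$ is the scalar $\tau_\sigma^{-2}/(mm')=d(\sigma)^{-2}$ on the block $\sigma$. If no $\sigma$ is invertible, it has operator norm at most $1/2$.
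\end{proof}

For ind-objects $U,V$, define $J_{U,V}:UV\to VU\mo$ by
\[
J_{U,V}(u\ot v)=\big(d(x)d(y)\big)^{-1/2}\big((v\ot u\ot1_{\bar x\bar y})\bar r_{yx}\big)\ot1_{xy},\qquad u\in\mb(x,U),\ v\in\mb(y,V).
\]
The morphisms on the right are isometries with orthogonal ranges. So $J_{U,V}$ is an isometry, and it is natural in $U$ and $V$, as is its adjoint.

\begin{lemma}\label{J}
We have $(\mu\cdot\omega)J_{\theta,\theta}=m^{-1}\mu$ and $\mu_3(1_\theta\ot J_{\theta,\theta}^*)(\mu_3^*\ot1_\mo)=m\,(1_\theta\cdot\omega)$.
\end{lemma}

\begin{proof}
Since $\Hom(1,\theta)=\C\eta$, we have $(u\cdot\bar u_1)\bar r_x=\Tr(uu_1^*)\eta=\delta_{u,u_1}d(x)\eta$ for $u,u_1\in\mb(x,\theta)$. Using this twice gives $m(\mu\cdot\omega)J_{\theta,\theta}(u\ot v)=u\cdot v$, which is the first identity. For the second, note that
\[
J_{\theta,\theta}^*=\sum_{x,y,u,v}\big(d(x)d(y)\big)^{-1/2}\big(\bar r_{\theta\theta}^*(1_{\theta\theta}\ot\bar u\ot\bar v)\big)\ot u\ot v
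\]
and that $(1_\theta\ot\bar r_{\theta\theta}^*)(\mu_3^*\ot1_{\theta\theta})=\mu_3$.
\end{proof}

We turn to $\mh$, and recall its regular half-braiding from \cite{NY}. For a bimodule $V$ and $v\in\mb(x,Vy)$, put
\[
v^\flat=\big(d(y)/d(x)\big)^{1/2}(1_{\bar y}\ot r_V^*)(\bar v\ot1_V):\bar xV\to\bar y.
\]
By Frobenius reciprocity, the $(v^\flat)^*$ form a basis $\mb(\bar y,\bar xV)$. Therefore
\[
c_V=\sum_{x,y,v}v\ot1_Z\ot v^\flat:\mh V\to V\mh
\]
is unitary. Let $\pi_U=\sum_x\sum_{v\in\mb(x,U)}d(x)^{-1/2}\,v\ot1_Z\ot\bar v:\mh\to UZ\bar U$. For $f:U\to U'$ we have
\begin{equation}\label{pi}
(f\ot1\ot1)\pi_U=(1\ot1\ot\bar f^*)\pi_{U'},\qquad
(1_V\ot\pi_U)c_V=(1_{VUZ\bar U}\ot r_V^*)(\pi_{VU}\ot1_V).
\end{equation}
The first identity follows by expanding $fv$ in a basis. The second is the definition of $c_V$ when $U$ is irreducible, and extends additively. Together they show that $c_V$ is natural in $V$ and that $c_{VV'}=(1\ot c_{V'})(c_V\ot1)$. By naturality, $c_V$ extends to ind-objects $V$.

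Choose a coisometry $j:Z\to\theta$ and put
\[
h=m^{-1/2}\mu_3(1\ot j\ot1)\pi_\theta:\mh\to\theta,\qquad\nu=m^{-1/2}\mu,\qquad p=\nu^*\nu .
\]
Thus $\nu$ is a coisometry, and $p$ is a projection which commutes with the left and right actions of $\theta$ on $\theta\theta$.

\begin{lemma}\label{central}
The morphism $h$ is a coisometry, and $\nu(1\ot h)c_\theta=\nu(h\ot1)$.
\end{lemma}

\begin{proof}
By \eqref{conv} and \eqref{mult},
\[
m\,hh^*=\sum_x\frac1{d(x)}\sum_{v,w\in\mb(x,\theta)}(vw^*)*1*(\bar v\bar w^*)=\sum_x|\mb(x,\theta)|\,d(x)\,1=m1.
\]
Apply the second identity of \eqref{pi}, and then the first with $f=\mu$. This gives
\[
m^{1/2}\mu(1\ot h)c_\theta=\mu_3\big(1\ot j\ot(1\ot r_\theta^*)(\mu^*\ot1)\big)(\pi_\theta\ot1)=\mu_3(1\ot j\ot\mu)(\pi_\theta\ot1),
\]
which equals $m^{1/2}\mu(h\ot1)$ by associativity.
\end{proof}

Define coisometries $h_l:\mh^l\to\theta$ by $h_1=h$ and $h_{l+1}=\nu(h\ot h_l)=\nu(h_l\ot h)$.

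\subsection{Two universal contractions}

Fix an integer $q\ge1$, and put $\mpp=\mh^{q+1}$, $F=h_{q+1}$ and $\varepsilon=2^{-q/2}$.

\begin{lemma}\label{Delta}
There is a contraction $\Delta\in\End(\mpp\mpp)$, independent of $\alpha$, such that
\[
\nu(F\ot F)\Delta=\nu(F\ot F)\qquad\text{and}\qquad\|(F\ot F)\Delta-p(F\ot F)\|\le\varepsilon .
\]
\end{lemma}

\begin{proof}
Consider the coisometries $L=\nu(h\ot1)\ot1$ and $R=(1\ot\nu(1\ot h))c_{\theta\theta}$ from $\mh\theta\theta$ to $\theta\theta$. Since $p$ commutes with both actions of $\theta$ and $c$ is natural,
\begin{equation}\label{LR1}
L(1\ot p)=pL,\qquad R(1\ot p)=pR.
\end{equation}
By Lemma \ref{central}, $L=(\nu\ot1)Q$ and $R=(1\ot\nu)Q$, where $Q=(1\ot h\ot1)(c_\theta\ot1)$ is a coisometry. So \eqref{frob} and associativity give
\begin{equation}\label{LR2}
LR^*=RL^*=p,\qquad\nu R=\nu L=\nu(h\ot\nu).
\end{equation}

For a word $w$ in the letters $L,R$, define a unitary $s_w\in\End(\mh^{|w|+2})$ by
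\[
s_\emptyset=1,\qquad s_{Lw}=1_\mh\ot s_w,\qquad s_{Rw}=c_{\mh^{|w|+2}}(1_\mh\ot s_w).
\]
If $w$ has $l$ letters $L$ and $l'$ letters $R$, put $T_w=(h_{l+1}\ot h_{l'+1})s_w$. Then $T_{Lw}=L(1\ot T_w)$ and, by naturality of $c$, $T_{Rw}=R(1\ot T_w)$. Induction on the length, using \eqref{LR1} and \eqref{LR2}, yields
\[
\nu T_w=h_{|w|+2},\qquad T_wT_w^*=1,\qquad T_wT_{w'}^*=p\quad(w\ne w',\ |w|=|w'|).
\]
Let $\Delta$ be the average of $s_w$ over the $\binom{2q}q\ge2^q$ words with $l=l'=q$. Then $T=(F\ot F)\Delta$ is the average of the corresponding $T_w$. Hence $\nu T=\nu(F\ot F)$, so $pT=p(F\ot F)$, while $(1-p)TT^*(1-p)=\binom{2q}q^{-1}(1-p)$.
\end{proof}

The vector attached to $\alpha$ is the unit vector
\[
\psi=m^{-1/2}h_{3q+3}=m^{-3/2}\mu_3F^{\ot3}\in\Hom(\mpp^3,\theta).
\]

\begin{lemma}\label{handle}
There is a contraction $S:\mpp^3\mo\to\mpp^3$, independent of $\alpha$, such that $\|\psi S-\psi\cdot\omega\|_2\le2\sqrt{z\varepsilon}$.
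\end{lemma}

\begin{proof}
Put $\xi=\psi\cdot\omega$, a unit vector by \eqref{mult}, and
\[
\Delta_3=(\Delta\ot1)(1\ot\Delta),\qquad W=(1_\mpp\ot J_{\mpp,\mpp}^*)(\Delta_3\ot1_\mo).
\]
By Lemma \ref{Delta}, $\psi\Delta_3=\psi$. A vector fixed by a contraction is fixed by its adjoint, so $\psi\Delta_3^*=\psi$. Naturality of $J$ and the first identity of Lemma \ref{J} now give
\begin{equation}\label{W1}
\xi W^*=m^{-1}\psi.
\end{equation}
On the other hand, $\psi W=m^{-3/2}\mu_3(1\ot J_{\theta,\theta}^*)(F^{\ot3}\Delta_3\ot1)$. By Lemma \ref{Delta}, $F^{\ot3}\Delta_3$ is within $2\varepsilon$, in operator norm, of
\[
(p\ot1)(1\ot p)F^{\ot3}=m^{-2}\mu_3^*\mu_3F^{\ot3}.
\]
Since $\|m^{-3/2}\mu_3\|_2=1$, the second identity of Lemma \ref{J} gives
\begin{equation}\label{W2}
\|\psi W-m^{-1}\xi\|_2\le2\varepsilon .
\end{equation}

Take the polar decomposition $W=GS$, with $G=(WW^*)^{1/2}$, and put $\zeta=\xi S^*$. By \eqref{W1}, $\psi=m\zeta G$, so $\langle\psi S,\xi\rangle=\langle\psi,\zeta\rangle=m\|\zeta G^{1/2}\|_2^2$. Also $\|\psi G^{1/2}\|_2^2\le\|\psi G\|_2=\|\psi W\|_2$. By the Cauchy--Schwarz inequality and \eqref{W2},
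\[
1=m^2\langle\zeta G^{1/2},\psi G^{1/2}\rangle^2\le m\langle\psi S,\xi\rangle\|\psi W\|_2\le(1+2m\varepsilon)\langle\psi S,\xi\rangle.
\]
Thus $\|\psi S-\xi\|_2^2\le2-2\langle\psi S,\xi\rangle\le4m\varepsilon$.
\end{proof}

\subsection{The counting argument}\label{end3}

\begin{proof}[Proof of Lemma \ref{count}]
Take any $N$ pairwise inequivalent admissible bimodules, and choose
\[
g=\lceil\log_2(Nz)\rceil,\qquad q=\lceil2\log_2(16g^2z)\rceil .
\]
For each of the bimodules, let $\psi_i=\psi\cdot\omega\cdots\omega:\mpp^3\mo^i\to\theta$, with $i$ factors $\omega$. By Lemma \ref{handle} and \eqref{mult}, $\|\psi_i(S\ot1_{\mo^i})-\psi_{i+1}\|_2\le2\sqrt{z\varepsilon}$. Composing, we obtain a contraction $S_g:\mpp^3\mo^g\to\mpp^3$, independent of $\alpha$, with
\begin{equation}\label{close}
\|\psi S_g-\psi_g\|_2\le2g\sqrt{z\varepsilon}\le\tfrac12 .
\end{equation}

The $N$ unit vectors $\phi=j^*\psi_g$ lie in the same Hilbert space $\Hom(\mpp^3\mo^g,Z)$. For two of them, \eqref{conv} and Lemma \ref{gap} give
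\[
|\langle\phi',\phi\rangle|\le\sqrt z\,\|\psi_g'\psi_g^*\|_2\le\sqrt z\,2^{-g}\|\psi'\psi^*\|_2\le1/N.
\]
So their Gram matrix has norm at most $2$.

Each $h$ is supported on $\mh_0=\bigoplus_{x\prec Z}xZ\bar x$, and $d(\mh_0)\le z^3$. Hence the vectors $j^*\psi$ lie in $\Hom(\mh_0^{3q+3},Z)$, and the vectors $j^*\psi S_g$ span a space of dimension at most $z^{9q+10}$. If $P$ is the projection onto this span, then $\|P\phi\|_2^2\ge3/4$ by \eqref{close}. Therefore
\[
\tfrac34N\le\sum_\phi\|P\phi\|_2^2\le2z^{9q+10}.
\]
It follows that $g=O(q\log z)=O(\log^2z+\sqrt g\,\log z)$, whence $\log_2N\le g=O(\log^2z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exp}]
Let $y=d(Y)$. By passing to conjugates, it suffices to count the factorizations with $\delta:=d(\alpha)\le\sqrt y$.

Choose an irreducible $\alpha_0\prec\alpha$. It is supported by a minimal central projection $e$ of $B$ with $eY\neq0$, and there are at most $y$ of these. As $1\prec\beta\bar\beta$, we have $\alpha_0\bar\alpha_0\prec(eY)\overline{(eY)}$. By Lemma \ref{count}, we may assume that $\alpha_0$ belongs to a fixed list of at most $y\exp(K_0\log^2(2y^2))$ bimodules.

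Next, $\alpha\prec\alpha\beta\bar\beta\bar\alpha_0\alpha_0\prec Y\bar Y\alpha_0$ and $\ell(\alpha)\le\sqrt y$. Given $\alpha_0$, this leaves at most $(y^3+1)^{\sqrt y}$ choices of $\alpha$.

Finally, $\beta\prec\bar\alpha Y$, where $\ell(\bar\alpha Y)\le\delta y$ and $\ell(\beta)\le y/\delta$. Given $\alpha$, the number of choices of $\beta$ is at most
\[
\sum_{i\le y/\delta}\binom{\lfloor\delta y\rfloor}i\le\delta^{2y/\delta}(1+\delta^{-2})^{\delta y}\le\exp\Big(\frac{1+2\log\delta}\delta\,y\Big)\le\exp(2y).
\]
The product of the three bounds is $\exp(O(y))$ for $y\ge1$.
\end{proof}

\section{The cardinality of a finite lattice of intermediate subalgebras}

Throughout this section and the next, $B\subset A$ is an inclusion in the sense of Notation \ref{setting}, and $X=X_1\oplus\dots\oplus X_\ell$ is its bimodule.

\subsection{A criterion for finiteness}

Call a factorization \emph{rigid} if one of $\alpha,\beta$ is irreducible and its product with each irreducible summand of the other is irreducible.

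\begin{theorem}\label{finite}
The following are equivalent:
\begin{enumerate}
\item $\ml(B,A)$ is finite.
\item Every $C\in\ml(B,A)$ is normalized by the unitaries of $B'\cap A$.
\item $B'\cap A=(B'\cap C)+(C'\cap A)$ for every $C\in\ml(B,A)$.
\end{enumerate}
In this case $B'\cap A$ is abelian, and every factorization in every decomposition of $X$ is rigid.
\end{theorem}

\begin{proof}
The unitary group of $B'\cap A$ is connected. The stabilizer of $C$ is a closed subgroup, so it is the whole group if it has finite index. Thus (1) implies (2). The converse holds because $\cl(B,A)<\infty$, by \eqref{partitions} and Proposition \ref{exp}.

Condition (2) says that $[x,C]\subset C$ for all $x\in B'\cap A$ and all $C$. This clearly follows from (3). Conversely, every derivation of a simple unital $C^*$-algebra is inner \cite{S}, and so is every derivation of a semisimple one. Under (2) there is thus $c\in C$ with $x-c\in C'\cap A$, and then $c\in B'\cap C$.

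Assume these conditions. A projection $p\in B'\cap A$ is central in the intermediate algebra $Bp+B(1-p)$. A connected group acts trivially on the finite dimensional center of this algebra, so $p$ is central in $B'\cap A$. Hence $B'\cap A$ is abelian.

Let $(\alpha,\beta)$ correspond to a minimal central projection $z$ of $C$. Multiplying (3) by $z$ gives $\End(\alpha\beta)=\End(\alpha)\ot1+1\ot\End(\beta)$. All these algebras are abelian, so
\[
\ell(\alpha)\ell(\beta)\le\ell(\alpha\beta)\le\ell(\alpha)+\ell(\beta)-1.
\]
This forces $\min\{\ell(\alpha),\ell(\beta)\}=1$ and $\ell(\alpha\beta)=\ell(\alpha)\ell(\beta)$, which is rigidity.
\end{proof}

Condition (3) is automatic when $B'\cap A$ is the center of $B$ or of $A$. These are the cases considered in \cite[\S6]{BG}.

\subsection{Weighted partitions}

By the exponential formula, the numbers in \eqref{egf} and the Bell numbers are all of the form
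\[
x_k=\sum_\pi\prod_{J\in\pi}w_{|J|},
\]
the sum being over the partitions of $\{1,\dots,k\}$. The weights $(w_1,w_2,w_3,\dots)$ are $(1,2,2,2,\dots)$ for $b_k$, $(1,3,2,2,\dots)$ for $a_k$, and $(1,1,1,\dots)$ for $\Bell(k)$. In each case $\Bell(k)\le x_k\le3^k\Bell(k)$, so $\log x_k\sim k\log k$.

\begin{lemma}\label{growth}
For each of these sequences and all large $k$, we have $x_{k-j}\le k^{-0.995j}x_k$ whenever $0\le j\le k$.
\end{lemma}

\begin{proof}
The partitions of $i$ points with at most $i^{0.998}$ parts have total weight at most $3^ii^{0.998i}$. On the other hand, $x_i\ge t^{i-t}$ for $t=\lceil i^{0.999}\rceil$, as one sees by placing the first $t$ points in distinct parts. So, for large $i$, at least half of $x_i$ comes from partitions with more than $i^{0.998}$ parts. Adding a new point to any one part divides the weight by at most $3$. Hence there is $c>0$ with $x_{i+1}\ge c(i+1)^{0.998}x_i$ for all $i\ge0$. Since $k!/(k-j)!\ge(k/e)^j$, we get $x_k/x_{k-j}\ge\big(c(k/e)^{0.998}\big)^j$.
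\end{proof}

\subsection{The exact bound}

Recall the function $M$ from \eqref{M}.

\begin{theorem}\label{main}
There is an absolute constant $d_0$ such that the following hold for all real $d\ge d_0$.
\begin{enumerate}
\item If $d(B,A)\le d$ and $\ml(B,A)$ is finite, then $|\ml(B,A)|\le M(d)$. In case of equality, $B'\cap A\cong\C^{\lfloor d\rfloor}$, and $pAp=Bp$ for all but at most two of its minimal projections $p$.
\item There is an inclusion of hyperfinite $II_1$ factors with $[A:B]_0\le d^2$ and $|\ml(B,A)|=M(d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k=\lfloor d\rfloor$ and $d_i=d(X_i)$, so that $\ell\le k$. Let $f_0(J)$ be the number of rigid factorizations of $X_J$. By Theorem \ref{finite} and Proposition \ref{dictionary},
\begin{equation}\label{rigidsum}
|\ml(B,A)|\le\sum_\pi\prod_{J\in\pi}f_0(J).
\end{equation}
In a rigid factorization of $X_J$, the irreducible factor divides every $X_i$ with $i\in J$. If one such $X_i$ is invertible, the factorization is therefore trivial. So $f_0(J)\le w_{|J|}$, with the weights of $b_k$, unless all the summands of $X_J$ are non-invertible.

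\smallskip\noindent\textbf{Step I:} \emph{If $\ell<k$, then $|\ml(B,A)|<b_k$.}

If $d_i>1$, then $d_i\ge\sqrt2$ and $d_i\le4(d_i-1)$. So the non-invertible summands have total dimension at most $4(d-\ell)\le8(k-\ell)$. Apply Proposition \ref{exp} to the parts consisting of such summands. With Lemma \ref{growth}, this gives
\[
|\ml(B,A)|\le K^{8(k-\ell)}b_\ell\le\big(K^8k^{-0.995}\big)^{k-\ell}b_k<b_k
\]
for large $k$.

\smallskip\noindent\textbf{Step II:} \emph{If $\ell=k$, then $|\ml(B,A)|\le M(d)$.}

Let $X_1,\dots,X_e$ be the non-invertible summands. Then
\[
e(\sqrt2-1)\le\sum_i(d_i-1)\le d-k<1.
\]
Hence $e\le2$, and every $d_i$ is less than $2$. Each $X_i$ thus has only trivial factorizations, so $f_0(\{i\})\le2$ for $i\le e$.

Suppose that $e=2$, and let $(\alpha,\beta_1\oplus\beta_2)$ be a nontrivial rigid factorization of $X_1\oplus X_2$, with $\alpha\beta_i\cong X_i$. Then $\beta_1$ is invertible, so we may assume $\alpha=X_1$ and $\beta_1=1$. Now $\beta_2\prec\bar X_1X_2$, and $d_1d_2<9/4$ because $d_1+d_2<3$. This leaves at most two choices of $\beta_2$. The same holds when the right factor is the irreducible one. Thus $f_0(\{1,2\})\le2+4$.

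Compared with the weights of $b_k$, the weight of each part $\{i\}$, $i\le e$, has increased by at most $1$, and that of $\{1,2\}$ by at most $4$ when $e=2$. Expanding \eqref{rigidsum}, we obtain the bounds
\[
b_k,\qquad b_k+b_{k-1},\qquad b_k+2b_{k-1}+b_{k-2}+4b_{k-2}
\]
for $e=0,1,2$, respectively. As $e(\sqrt2-1)\le d-k$, this proves (1).

\smallskip\noindent\textbf{Step III:} \emph{The bound is attained.}

Let $e\in\{0,1,2\}$ be maximal with $e(\sqrt2-1)\le d-k$. Write $\mr=\mr_1\bar\ot\mr_2$ with $\mr_1\cong\mr_2\cong\mr$. An index $2$ subfactor of $\mr_1$ is isomorphic to $\mr_1$, and so gives an $\mr_1$-$\mr_1$ bimodule $\rho$ of dimension $\sqrt2$. Each of $\bar\rho\rho$ and $\rho\bar\rho$ is a sum of two distinct invertible bimodules. Let $\tau$ be the bimodule of an aperiodic automorphism of $\mr_2$. We regard $\rho$ and $\tau$ as commuting $\mr$-$\mr$ bimodules and put
\[
X_i=\rho\tau^{2^i}\quad(1\le i\le e),\qquad X_i=\tau^{2^i}\quad(e<i\le k).
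\]
These are irreducible and pairwise non-isomorphic. By Remark \ref{realize}, their sum defines a subfactor with $d(B,A)=k+e(\sqrt2-1)\le d$, whose relative commutant is spanned by minimal projections $p_1,\dots,p_k$.

The $B$-$B$ bimodule $p_iAp_j\cong X_i\bar X_j$ is the external tensor product of an $\mr_1$-bimodule with $\tau^{2^i-2^j}$. The integers $2^i-2^j$, $i\ne j$, are distinct and nonzero. So each isotypic component of ${}_BA_B$ lies in a single $p_iAp_j$ or in $\sum_ip_iAp_i$, and conjugation by a unitary of $B'\cap A$ acts on it by a scalar. Any intermediate $C$ is a sum of irreducible $B$-$B$ bimodules, each contained in an isotypic component of $A$. Hence $C$ is normalized, and the lattice is finite by Theorem \ref{finite}.

Equality holds in \eqref{partitions}, and all trivial factorizations exist. If $e=2$, then $X_1\oplus X_2$ also has the four factorizations
\[
(\rho,\ \tau^2\oplus g\tau^4),\quad g\prec\bar\rho\rho,\qquad\quad(\tau^2\oplus\tau^4g,\ \rho),\quad g\prec\rho\bar\rho,
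\]
with $g$ invertible. They are distinct. Indeed, an invertible $u$ identifying the first two satisfies $u\prec\bar\rho\rho$; comparing powers of $\tau$ gives $\bar u\tau^2\cong\tau^2$, so $u\cong1$. The last two are treated in the same way. All the bounds of Step II are thus attained.
\end{proof}

\begin{remark}\label{small}
The inequality in Theorem \ref{main} fails for some small $d$. The subfactor $\mr\subset\mr\rtimes(\mathbb Z/2)^4$ has $d(B,A)=4$ and $67$ intermediate subfactors, whereas $M(4)=35$.
\end{remark}

\section{Conjugacy classes of intermediate subalgebras}

We now allow the lattice to be infinite. Factorizations need no longer be rigid. We show that only one new kind of them affects the leading term.

\subsection{Elementary and exceptional factorizations}

\begin{definition}
A factorization $(\alpha,\beta)$ of $Y$ is \emph{elementary} if one of the following holds:
\begin{enumerate}
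\item $d(\alpha)=1$;
\item $d(\beta)=1$ and $Y$ is reducible;
\item $d(\alpha)=d(\beta)=\sqrt2$ and $Y$ is a sum of two invertible bimodules.
\end{enumerate}
Otherwise it is \emph{exceptional}.
\end{definition}

\begin{lemma}\label{elementary}
A bimodule $Y$ has at most $a_{\ell(Y)}$ decompositions into elementary factorizations.
\end{lemma}

\begin{proof}
In view of the weights of $a_k$, it suffices to show that a factorization of type (3) is unique. Fix an invertible summand $g$ of its product $Y_0$. By Frobenius reciprocity, $\beta\cong\bar\alpha g$, so $\alpha\bar\alpha\cong Y_0\bar g$. For two such factorizations,
\[
\dim\End(\bar\alpha'\alpha)=\dim\Hom(\alpha\bar\alpha,\alpha'\bar\alpha')\ge2.
\]
Thus $\bar\alpha'\alpha$ is reducible of dimension $2$, and has an invertible summand $u$. Then $\alpha\cong\alpha'u$ and $\beta\cong\bar u\beta'$.
\end{proof}

Write $Y=Y'\oplus Y''$, where $Y'$ is the sum of the invertible summands. The next lemma says that an exceptional factorization imposes many relations on $Y'$, unless $Y''$ is large.

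\begin{lemma}\label{rectangles}
Let $\ell(X)\le k$ and $v\ge1$. As $Y$ ranges over the summands of $X$ which have an exceptional factorization and satisfy $\ell(Y')=v$ and $\ell(Y'')<v/8$, the bimodule $Y'$ takes at most $8^vk^{7v/8}$ values up to isomorphism.
\end{lemma}

\begin{proof}
Let $(\alpha,\beta)$ be an exceptional factorization of $Y$. Since $Y'\neq0$, both $d(\alpha)$ and $d(\beta)$ exceed $1$. Decompose $\alpha=\bigoplus_i\alpha_i$ and $\beta=\bigoplus_j\beta_j$ into irreducibles, and arrange the nonzero bimodules $\alpha_i\beta_j$ in an array. Call a cell \emph{occupied} if it has an invertible summand.

If $g\prec\alpha_i\beta_j$ is invertible, then $\beta_j\cong\bar\alpha_ig$. The invertible summands of $\alpha_i\bar\alpha_i$ have multiplicity one and form a group $\Gamma$, the stabilizer of $\alpha_i$. If $g'\prec\alpha_{i'}\beta_j$ and $g''\prec\alpha_i\beta_{j'}$ are also invertible, then $\alpha_{i'}\cong g'\bar g\alpha_i$ and $\beta_{j'}\cong\bar\alpha_ig''$. The cell $(i',j')$ is then occupied, with invertible summands
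\begin{equation}\label{heap}
g'\bar g\,\Gamma g''.
\end{equation}
Thus the occupied cells form rectangles, no two of which share a row or a column.

Say that a rectangle has \emph{shape} $(s,t,\gamma)$ if it has $s$ rows, $t$ columns and $|\Gamma|=\gamma$. It then contains $st\gamma$ invertible summands. By \eqref{heap}, they are determined by the shape and by
\[
s+t-1+\lfloor\log_2\gamma\rfloor
\]
summands of $X$. These are one summand from each cell of a fixed row and a fixed column, and the products with $g$ of $\lfloor\log_2\gamma\rfloor$ generators of $\Gamma$. This number is at most $\frac34st\gamma$ if $\gamma\ge3$, if $\gamma=2$ and $st\ge2$, or if $s,t\ge2$. Call the remaining rectangles \emph{thin}. Their shapes are $(1,t,1)$, $(s,1,1)$ and $(1,1,2)$, and for them the number is $st\gamma$.

Each column of a rectangle of shape $(1,t,1)$ contains a non-invertible summand. If $\alpha$ is reducible, it is found in another cell of that column; otherwise the occupied cell itself has dimension greater than $1$. The shape $(s,1,1)$ is symmetric. For the shape $(1,1,2)$, the row or the column contains a non-invertible summand, since otherwise the factorization would be elementary of type (3). So a thin rectangle has at least $st\gamma/2$ non-invertible summands in its rows and columns. Each such summand is counted for at most two rectangles. Hence the thin rectangles contain at most $4\ell(Y'')<v/2$ invertible summands.

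It follows that $Y'$ is determined by the list of shapes and by at most $7v/8$ summands of $X$. There are fewer than $2^v$ compositions $v=\sum v_i$, and each comes from at most $\prod v_i^2\le4^v$ lists of shapes. This gives the bound.
\end{proof}

\subsection{The asymptotically exact bound}

\begin{theorem}\label{classes}
If $d(B,A)<k+1$, then
\[
\cl(B,A)\le\big(1+O(k^{-1/100})\big)\,a_k,
\]
with an absolute implied constant. For every $k\geq1$, there is an inclusion of hyperfinite $II_1$ factors with $[A:B]_0=k^2$ and $\cl(B,A)\ge a_k$.
\end{theorem}

\begin{proof}
By \eqref{partitions} and Proposition \ref{exp}, we may assume that $k$ is large. Define an additive weight $\kappa$ on the summands of $X$ as follows. If $d(X'')<10$, let $\kappa(Y)=\ell(Y)$. If $d(X'')\ge10$, let $\kappa(Y)=\ell(Y')+0.9\,d(Y'')$. In both cases,
\begin{equation}\label{kappa}
\ell(Y)\le\kappa(Y),\qquad d(Y)\le10\kappa(Y),\qquad\kappa(X)\le k.
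\end{equation}
Below, sums over summands are taken up to isomorphism. In the first case $X''$ has fewer than $10$ irreducible summands. In the second it has at most $k$, each of weight at least $0.9\sqrt2$, and $0.8\cdot0.9\sqrt2>1.01$. Therefore
\begin{equation}\label{T}
T:=\sum_{V\prec X''}k^{-0.8\kappa(V)}\le\prod_{i:\,d(X_i)>1}\big(1+k^{-0.8\kappa(X_i)}\big)=1+O(k^{-0.01}).
\end{equation}

Fix the exceptional members of a decomposition of $X$, with products $Y_1,\dots,Y_t$. By \eqref{kappa}, the complementary summand has length at most $k-\sum_i\kappa(Y_i)$. By Lemmas \ref{elementary} and \ref{growth}, the decomposition can be completed in at most $a_k\prod_ik^{-0.995\kappa(Y_i)}$ ways. Let $\mathcal E$ be the set of summands of $X$ having an exceptional factorization. Summing over all multisets of exceptional factorizations, we get
\[
\frac{\cl(B,A)}{a_k}\le\prod_{Y\in\mathcal E}\big(1-k^{-0.995\kappa(Y)}\big)^{-f(Y)}\le\exp\Big(2\sum_{Y\in\mathcal E}k^{-0.99\kappa(Y)}\Big).
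\]
Here we used $f(Y)\le K^{10\kappa(Y)}\le k^{0.005\kappa(Y)}$. It remains to show that the last sum is $O(k^{-0.01})$.

Write $v=\ell(Y')$. If $\ell(Y'')\ge v/8$, then $0.99\kappa(Y)\ge1.01v+0.8\kappa(Y'')$. There are at most $k^v$ choices of $Y'$, and $Y\ne0$. So, by \eqref{T}, these $Y$ contribute at most
\[
T\sum_{v\ge0}k^{-0.01v}-1=O(k^{-0.01}).
\]
By Lemma \ref{rectangles}, the other $Y$ contribute at most
\[
T\sum_{v\ge1}\big(8k^{7/8-0.99}\big)^v=O(k^{-0.1}).
\]
This proves the upper bound.

For the example, let an elementary abelian $2$-group of order at least $k$ act outerly on $\mr$. Apply Remark \ref{realize} to the sum of the invertible bimodules given by $k$ distinct group elements $g_1,\dots,g_k$. For $i\ne j$, let $\alpha$ be the bimodule of $\mr\subset\mr\rtimes\langle g_ig_j\rangle$. Then $(\alpha,\bar\alpha g_j)$ is a factorization of $g_i\oplus g_j$ of type (3). All trivial factorizations exist and equality holds in \eqref{partitions}, so $\cl(B,A)\ge a_k$.
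\end{proof}

\subsection{Arbitrary extensions of a simple $C^*$-algebra}

If $B$ is simple but $A$ is not, then $d(B,A)$ can be as large as the index itself. In terms of the index, the answer is again exact, and finiteness of the lattice is not needed.

\begin{theorem}\label{bell}
Let $n$ be sufficiently large and $k=\lfloor n\rfloor$. Let $B$ be a simple unital $C^*$-algebra and $B\subset A$ a unital inclusion with a finite index conditional expectation $E$ such that $\|\Ind(E)\|\le n$. Then
\[
\cl(B,A)\le\Bell(k),
\]
with equality if and only if the inclusion is isomorphic to $B\subset B\ot\C^k$.
\end{theorem}

\begin{proof}
Let $y_j$ be the minimal central projections of $A$, and put $c_j=E(y_j)>0$ and $d_j=d(Xy_j)$. The conditional expectation $x\mapsto c_j^{-1}E(x)y_j$ from $Ay_j$ onto $By_j$ has index $c_j\Ind(E)y_j$; see the proof of \cite[Corollary 3.4]{I}. So $d_j^2\le c_jn$ and $\sum_jd_j^2\le n$.

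Suppose that $Y\prec X$ contains some $Xy_j$ with $d_j=1$. Any factorization of $Y$ then satisfies $\alpha(\beta y_j)\cong Xy_j$. Hence $d(\alpha)=1$ and $f(Y)=1$. Put $n'=\sum_{d_j>1}d_j^2$. By \eqref{partitions} and Proposition \ref{exp},
\[
\cl(B,A)\le K^{n'}\Bell(\ell).
\]
If $n'=0$, then $A=\bigoplus_jBy_j\cong B\ot\C^\ell$ with $\ell\le k$, and $\cl(B,A)=\Bell(\ell)$.

Otherwise $n'\ge2$. If $d_j>1$, then $\ell(Xy_j)\le\lfloor d_j\rfloor\le d_j^2/2$. Hence $\ell\le n-n'/2$, which gives $\ell<k$ and $n'\le2(n-\ell)\le4(k-\ell)$. By Lemma \ref{growth},
\[
\cl(B,A)\le\big(K^4k^{-0.995}\big)^{k-\ell}\Bell(k)<\Bell(k).\qedhere
\]
\end{proof}

\end{document}
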